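\documentclass{amsart}

\usepackage[english]{babel}
\usepackage{amsmath, amsthm, amssymb, enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{mainTheorem}{Theorem}
\renewcommand{\themainTheorem}{\Alph{mainTheorem}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{mainDefinition}{Definition}
\newtheorem{mainRemark}{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{re}[theorem]{}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
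\newcommand{\calR}{\mathcal{R}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\sfV}{\mathsf{V}}
\newcommand{\sfe}{\mathsf{e}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\tp}{\widetilde{p}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pt}{[\mathrm{pt}]}
\newcommand{\Tot}{\mathsf{Tot}\,}

\begin{document}
\setlength{\parindent}{0cm}
\setlength{\parskip}{0.5em}

\title[Descendants and Divisible Ramification]{The Descendant Theory of Stable Maps with Divisible Ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute all descendant invariants of the moduli spaces of stable maps with ramification divisible by $r$. The target is any smooth projective curve with any number of relative points, the domain has any genus, and descendants of the identity and of odd classes are included. The answer is a closed sum over partitions. For the target $\P^1$ we also give a formula for the virtual class itself, in the Chow group of the ordinary space of stable maps. The proofs use degeneration and localisation, and they include a geometric proof of Zvonkine's $r$-ELSV formula.
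\end{abstract}

\maketitle

\section*{Introduction}

Fix an integer $r>0$ and a smooth connected projective curve $X$. The differential of a stable map $f:C\to X$ is a section $\delta$ of $\omega_C\otimes f^*T_X$. When $C$ is smooth, the ramification divisor of $f$ is divisible by $r$ exactly when $\delta$ has an $r$th root. Leigh \cite{Le1} used this description to compactify the space of such maps, and constructed a virtual class for genus zero maps to $\P^1$. In \cite{Le2} he extended the class to maps of any genus to $\P^1$ relative to a point. He also evaluated one integral against it, the degree of the branch morphism. By the $r$-ELSV formula \cite{SSZ,DKPS} this degree is a Hurwitz number with completed cycles.

Much more is known when $r=1$. Okounkov and Pandharipande \cite{OP1,OP2,OP3} determined every descendant invariant of every target curve, and Nekrasov \cite{Ne} solved their constraints by a sum over partitions. In this article we obtain a complete solution for every $r$.

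Choose $K\geq0$ distinct points $o_1,\dots,o_K\in X$ and partitions $\eta=(\eta^1,\dots,\eta^K)$ of $d>0$. Let $\M=\Mbar_{g,n}(X,\eta)$ be the space of degree $d$ relative stable maps with markings $x_1,\dots,x_n$. We allow disconnected domains, but every connected component must have positive degree. The logarithmic differential is a section $\delta$ of the \emph{ramification bundle}
\[
\calR=\omega_C^{\log}\otimes f^*T_X^{\log},\qquad\text{of degree}\quad b=2g-2+\textstyle\sum_j l(\eta^j)+d(2-2g_X-K).
\]
Here ``$\log$'' refers to the relative points only. We let each marking carry a prescribed amount of ramification.

\begin{mainDefinition}\label{def_moduli}
For $\ba=(a_1,\dots,a_n)\in\mathbb{Z}_{\geq0}^n$, the stack $\Mbar^{1/r}_{g,\ba}(X,\eta)$ parameterises an object of $\M$ together with:
\begin{enumerate}
\item a balanced twisted curve $\calC$ with coarse space $C$, twisted only at nodes;
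\item a line bundle $L$ on $\calC$ on which the stabilisers act faithfully, and an isomorphism $e:L^{\otimes r}\to\calR(-\sum a_ix_i)$;
\item a section $\sigma$ of $L$ such that $e(\sigma^r)=\delta$ as sections of $\calR$.
\end{enumerate}
We write $m=\frac1r(b-\sum a_i)$ for the degree of $L$. It may be negative.
\end{mainDefinition}

\begin{mainRemark}
For $n=0$ and connected domains this is the space $\M^{[1/r]}$ of \cite{Le1}, except that there every node has stabiliser of order $r$. The two versions are related by a flat proper morphism of degree one, so the choice does not affect any invariant.
\end{mainRemark}

The first theorem sets up the invariants. It is a direct extension of \cite[\S4]{Le1}, where the same relative obstruction theory appears for $n=0$.

\begin{mainTheorem}\label{thm_vir}
The forgetful morphism $\nu:\Mbar^{1/r}_{g,\ba}(X,\eta)\to\M$ is proper and has a natural perfect relative obstruction theory. The virtual class
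\[
\big[\Mbar^{1/r}_{g,\ba}(X,\eta)\big]^{\vir}:=\nu^![\M]^{\vir}
\]
has dimension $m+n$. Replacing $a_i$ by $a_i+r$ multiplies its push-forward to $\M$ by
\[
\tfrac1r\big((a_i+1)\psi_i+\ev_i^*c_1(T_X^{\log})\big).
\]
\end{mainTheorem}

In the setting of \cite{Le1,Le2} we can identify this push-forward. Let $\epsilon:\M^{[r]}\to\M$ be the flat morphism parameterising the data (1) and (2) alone, with universal curve $\pi$ and universal root $\L$. For a perfect complex $\calE$ put $\sfe_v(\calE)=\sum_i v^{\operatorname{rk}\calE-i}c_i(\calE)$.

\begin{mainTheorem}\label{thm_class}
Let $X=\P^1$ and $K\leq2$. Then
\[
\epsilon_*\left(\frac{\sfe_{rv}(R\pi_*\calR)}{\sfe_{v}(R\pi_*\L)}\cap\epsilon^*[\M]^{\vir}\right)
\]
is a polynomial in $v$, and its value at $v=0$ is $\nu_*\big[\Mbar^{1/r}_{g,\ba}(X,\eta)\big]^{\vir}\in A_*(\M)$.
\end{mainTheorem}

We return to arbitrary $X$ and $K$. For $\gamma_i\in H^*(X)$ define
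\[
\big\langle\rho_{a_1}(\gamma_1)\cdots\rho_{a_n}(\gamma_n)\,\big|\,\eta\big\rangle
=\sum_g\int_{[\Mbar^{1/r}_{g,\ba}(X,\eta)]^{\vir}}\ \prod_i\ev_i^*\gamma_i .
\]
At most one genus contributes. By the last part of theorem \ref{thm_vir}, an integral with arbitrary powers of the classes $\psi_i$ is an explicit finite linear combination of these numbers. They are therefore the full descendant theory. We will express them using the following series.

\begin{mainDefinition}\label{def_series}
Let $t=(t_0,t_1,\dots)$ be formal variables.
\begin{enumerate}
\item Let $Q\in\Q[y][[t]]$ be the series with $Q|_{t=0}=y^r$ for which the inverse of the change of variable $\zeta=Q(y)^{1/r}$ has the form
\begin{equation}\label{hodograph}
y=\zeta-\frac1r\sum_{a\geq0}t_a\zeta^{a+1-r}+O(\zeta^{-r}).
\end{equation}
\item Write $Q(y)=P(z(y))$, where $P$ is a monic polynomial of degree $r$ over $\Q[[t]]$, and $z\in y\,\Q[y][[t]]$ satisfies $z|_{t=0}=y$.
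\item Let $[\,\cdot\,]_+$ denote the polynomial part with respect to $z$, and put
\[
\Psi(y)=\big[\zeta-y-y\log(\zeta/y)\big]_+,\qquad
\sum_{k,l\geq0}G_{kl}\,y_1^ky_2^l=\log\frac{z(y_1)-z(y_2)}{y_1-y_2}.
\]
\end{enumerate}
For $\phi\in\Q[y][[t]]$ and a partition $\lambda$, let $\phi[\lambda]=\sum_{i}\big(\phi(\lambda_i-i+\frac12)-\phi(-i+\frac12)\big)$. Write $p_k=p_k(\lambda)=y^k[\lambda]$ and $c_k=B_{k+1}(\frac12)/(k+1)$, where $B_k$ is the Bernoulli polynomial. Finally, define
\begin{align*}
W_\lambda(t)&=\Big(\int (Q-y^r)\,dy\Big)[\lambda],\\
F_\lambda(t)&=\Psi[\lambda]+\frac12\sum_{k,l\geq1}G_{kl}\big((p_k+c_k)(p_l+c_l)-c_kc_l\big).
\end{align*}
\end{mainDefinition}

The series $Q$, $P$ and $z$ exist and are unique (see \ref{existence}). Now let $\bt_a$ be a general element of $H^*(X)$. Its coordinates are formal variables, which are odd on $H^1(X)$, and $t_a$ is its component in $H^0(X)$. Our main result is the following.

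\begin{mainTheorem}\label{thm_main}
For every $r$, every $X$ and all relative conditions $\eta$ of degree $d>0$,
\begin{multline*}
\Big\langle\exp\sum_{a\geq0}\rho_a(\bt_a)\,\Big|\,\eta\Big\rangle\\
=\sum_{|\lambda|=d}\ \prod_{j=1}^K\frac{\chi^\lambda(\eta^j)}{\fz(\eta^j)}\,
\left(\frac{\dim\lambda}{d!}\,e^{F_\lambda(t)}\right)^{2-2g_X-K}\exp\int_XW_\lambda(\bt).
\end{multline*}
\end{mainTheorem}

Here $\chi^\lambda$ is the irreducible character of $S_d$ and $\fz(\eta^j)$ is the order of the centraliser. The first terms of the two series are
\begin{align*}
W_\lambda&=\sum_a t_a\frac{p_{a+1}}{a+1}+\frac1{2r}\sum_{a+a'\geq r}t_at_{a'}\,p_{a+a'+1-r}+\cdots,\\
F_\lambda&=\frac1{2r}\sum_{k,l\geq1}t_{k+l+r}\big((p_k+c_k)(p_l+c_l)-c_kc_l\big)+\cdots.
\end{align*}
Point insertions alone see only the linear part of $W_\lambda$, and so they give completed cycles. The rest of $W_\lambda$ and all of $F_\lambda$ describe the identity and odd insertions, and this is where the dependence on $r$ lies. For example, when $d=1$ and $K=0$ we find $\langle\rho_{r+2}(1)\rangle=\frac{11}{24r}(2-2g_X)$.

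\begin{mainRemark}
Let $X$ be an elliptic curve and $K=0$. Theorem \ref{thm_main} writes each invariant with $n\geq1$ as a sum over $|\lambda|=d$ of a fixed polynomial in the $p_k$. By the Bloch--Okounkov theorem \cite{BO}, its generating series in $d$ becomes a quasimodular form of mixed weight after multiplication by $\prod_{i\geq1}(1-q^i)$.
\end{mainRemark}

\begin{mainRemark}
Our strategy is modelled on \cite{OP2,OP3}. Descendants are extracted from an ELSV-type formula, and odd classes are controlled by the translations of an elliptic curve. However, we assume neither the results of those papers nor the $r$-ELSV formula. The latter was proved by topological recursion in \cite{DKPS}, and a proof using degeneration and \cite{OP1} was announced in \cite{Le2}. Here it is theorem \ref{thm_elsv}. For targets other than those of theorem \ref{thm_class} we compute the invariants, but we do not give a formula for the virtual class in the Chow group.
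\end{mainRemark}

The contents of the sections are:
\begin{itemize}[leftmargin=0cm]
\item[] \textbf{Section \ref{sec_review}:} Collect the results which we use without proof.
\item[] \textbf{Section \ref{sec_class}:} Study the virtual class, proving theorems \ref{thm_vir} and \ref{thm_class} and a degeneration formula.
\item[] \textbf{Section \ref{sec_loc}:} Localise on $\P^1$ and derive the $r$-ELSV formula.
\item[] \textbf{Section \ref{sec_cap}:} Prove theorem \ref{thm_main} for $\P^1$ relative to one point.
\item[] \textbf{Section \ref{sec_all}:} Extend theorem \ref{thm_main} to all targets.
\end{itemize}

\textbf{Conventions} We work over $\C$. Chow and cohomology groups have rational coefficients. The symbol $O(y^{k})$ denotes a series containing only powers $y^j$ with $j\leq k$, at every order in the other variables, and similarly for $z$ and $\zeta$. We write $\oint\phi\,dy$ for the coefficient of $y^{-1}$ in the expansion of $\phi$ at $y=\infty$.

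\textbf{Notation:}
\begin{itemize}
\item The \emph{cap} is $\P^1$ relative to $\infty$.
\item $w_\lambda=\dim\lambda/|\lambda|!$ and $\phi_a(y)=y^{a+1}/(a+1)$.
\item $Z_X(\bt\,|\,\eta)$ is the left side of theorem \ref{thm_main}. When a profile $\eta^j$ is replaced by a letter $\lambda$, we mean the sum over $\eta^j$ with weights $\chi^\lambda(\eta^j)$. In this basis the theorem says that $Z_X(\bt\,|\,\lambda^1,\dots,\lambda^K)$ equals
\begin{equation}\label{diagonal_form}
\sum_{|\lambda|=d}\ \prod_j\delta_{\lambda,\lambda^j}\,\big(w_\lambda e^{F_\lambda(t)}\big)^{2-2g_X-K}\exp\int_XW_\lambda(\bt).
\end{equation}
\end{itemize}

\section{Review of Relative Stable Maps, Roots and Partitions}\label{sec_review}

\subsection{Relative Stable Maps}

\begin{re}[\textit{The ramification section}]\label{ram_section}
The section $\delta$ is constructed in \cite[\S1.2]{Le1}. The construction is local on the target, so it applies equally to several relative points, to rubber targets and to degenerations of $X$. It is compatible with gluing maps along relative points. The section is non-zero at the relative markings and at the nodes lying over nodes of the target. It vanishes identically on precisely those components which the map to the expanded target contracts.
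\end{re}

\begin{re}[\textit{Degeneration} \cite{Li,AF}]\label{li_degeneration}
Let $X$ degenerate, with smooth total space, to a union of smooth curves $X_1\cup X_2$. The moduli spaces form a proper family with a virtual class. Its Gysin restriction to a smooth fibre is $[\M]^{\vir}$. Its restriction to the special fibre is a sum of push-forwards, by the gluing maps, of products of virtual classes for $X_1$ and $X_2$. The sum runs over splittings of the genus and the markings, and over a profile $\mu$ at each node, weighted by $\fz(\mu)$.
\end{re}

\begin{re}[\textit{Localisation} \cite{GV}]\label{gv_localisation}
Let $\C^*$ act on the cap with tangent weight $u$ at $0$. A fixed locus is \emph{simple} if the target is not expanded. A connected domain in a simple locus consists of a curve $C_0$ contracted to $0$, which carries the markings, and of Galois covers $C_1,\dots,C_\ell$ of degrees $\mu_1,\dots,\mu_\ell$. Label these covers, put $N_\mu=\mu!\,(u/\mu)^\mu$, and let $\mathbb{E}$ be the Hodge bundle. The contribution of the locus to $[\M]^\vir$, pushed forward to $\Mbar_{g,n+\ell}$, is
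\begin{equation}\label{gw_vertex}
\frac{\sfe_u(\mathbb{E}^\vee)}{u}\prod_{i=1}^\ell\frac{1}{N_{\mu_i}(1-\mu_i\psi_i/u)}.
\end{equation}
If $g=0$ and $(n,\ell)=(0,1)$, $(1,1)$ or $(0,2)$, then $C_0$ is a point, and the contributions are respectively
\begin{equation}\label{gw_unstable}
\frac{u}{\mu^2N_\mu},\qquad\frac1{\mu N_\mu},\qquad\frac1{(\mu_1+\mu_2)N_{\mu_1}N_{\mu_2}}.
\end{equation}
Every other fixed locus is obtained by gluing a simple locus of some profile $\mu$ to a space of rubber maps. The contribution is then multiplied by $\fz(\mu)[\text{rubber}]^{\vir}/(-u-\psi)$, where $\psi$ is the cotangent class of the rubber target.
\end{re}

\subsection{Roots of Line Bundles and Virtual Pull-backs}

\begin{re}[\textit{Roots} \cite{AV,AJ,Ch}]\label{roots}
Consider a line bundle on a family of prestable curves over $S$. Its faithful $r$th roots on balanced twisted curves form a stack $\epsilon:S^{[r]}\to S$, compatibly with base change. The morphism $\epsilon$ is proper and of Deligne--Mumford type. \'Etale locally it extracts roots of the smoothing parameters of the nodes, so it is flat and a local complete intersection. If the curves are connected of genus $g$ and $r$ divides the degree of the bundle, then $\epsilon$ has degree $r^{2g-1}$. For $S=\Mbar_{g,n}$ and the bundle $\omega(-\sum a_ix_i)$ we obtain the space of $r$-spin curves $\Mbar^{1/r}_{g,\ba}$.
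\end{re}

\begin{re}[\textit{Virtual pull-back} \cite{STV,Ma}]\label{virtual_pullback}
A finitely presented morphism $\nu$ of derived Deligne--Mumford stacks is \emph{quasi-smooth} if its tangent complex is perfect of amplitude $[0,1]$. The underlying classical morphism then has a perfect relative obstruction theory, and hence a virtual pull-back $\nu^!$. This operation is functorial, and it commutes with proper push-forward, flat pull-back and Gysin maps.
\end{re}

\subsection{Functions on Partitions}

\begin{re}[\cite{KO}, {\cite[\S\S1,4]{IO}}]\label{kerov_olshanski}
The functions $p_k$ are algebraically independent and separate partitions. We grade $\Lambda=\Q[p_1,p_2,\dots]$ by $\deg p_k=k$. Let $\sfs_\lambda$ be the Schur functions, written in power sums $q_1,q_2,\dots$. For each partition $\mu$ there is an element $p^\#_\mu\in\Lambda$, with top degree part $\prod p_{\mu_i}$, such that
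\[
e^{q_1}\prod_i q_{\mu_i}=\sum_\lambda w_\lambda\,p^\#_\mu(\lambda)\,\sfs_\lambda .
\]
\end{re}

\section{The Virtual Class}\label{sec_class}

\textbf{Section \ref*{sec_class} Notation:} $S$ is a separated Deligne--Mumford stack of finite type. It carries a family of prestable curves $C$ with markings $x_i$, a line bundle $\calR$ of degree $b$, and a section $\delta$ of $\calR$. We fix $\ba$, and we let $S^{[r]}$ be the stack of roots of $\calR(-\sum a_ix_i)$, with universal curve $\pi$ and universal root $\L$.

\subsection{Roots of a Section}

Let $\Tot R\pi_*\L$ be the derived stack of sections of $\L$. It is quasi-smooth over $S^{[r]}$ with tangent complex $R\pi_*\L$, and its truncation is the cone of sections of \cite{CL}. The same holds for $\calR$. The rule $\sigma\mapsto e(\sigma^r)$ defines a morphism
\[
\mathrm{pow}:\Tot R\pi_*\L\longrightarrow\Tot R\pi_*\calR .
\]
Let $S^{1/r}$ be its derived fibre over the section $\delta$, with projection $\nu:S^{1/r}\to S$. When $S=\M$, the truncation of $S^{1/r}$ is the stack of definition \ref{def_moduli}.

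\begin{definition}
The family is \emph{admissible} if $H^1(B,\calR|_B)=0$ on each geometric fibre, where $B$ is the union of the components on which $\delta$ vanishes identically.
\end{definition}

\begin{lemma}\label{quasi_smooth}
The morphism $\nu$ is proper. For an admissible family it is quasi-smooth of relative virtual dimension $m-b$.
\end{lemma}

\begin{proof}
On truncations, $\mathrm{pow}$ is a homogeneous morphism of cones. The fibres of $\pi$ are reduced, so the preimage of the zero section is set-theoretically the zero section. By the graded Nakayama lemma $\mathrm{pow}$ is finite. Hence $S^{1/r}\to S^{[r]}$ is finite and $\nu$ is proper.

The tangent complex of $S^{1/r}\to S^{[r]}$ is $R\pi_*[\L\to\calR]$. Here the two terms lie in degrees $0$ and $1$, and the map is $\sigma'\mapsto r\,e(\sigma^{r-1}\sigma')$. This complex is perfect of amplitude $[0,2]$, and it has rank $m-b$ by Riemann--Roch. At a geometric point its cohomology in degree $2$ is $H^1$ of the cokernel of $L\to\calR$. If $r=1$ the cokernel has finite support. If $r>1$ it surjects onto $\calR|_B$ with a kernel of finite support. In both cases $H^1$ vanishes, so the amplitude is $[0,1]$. Finally, $\epsilon$ is quasi-smooth of relative dimension $0$ by \ref{roots}.
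\end{proof}

For an admissible family we put $\sfD_\ba=\nu_*\nu^!$. By \ref{virtual_pullback} this is an operational Chow class on $S$, compatible with base change. It is zero unless $m$ is an integer. If a torus acts on the family, the same construction gives an equivariant class.

\begin{corollary}
Theorem \ref{thm_vir} holds.
\end{corollary}

\begin{proof}
For any family of maps as in \ref{ram_section}, the curve $B$ is the union of the contracted components. So $\calR|_B$ is $\omega_B$ twisted by the points where $B$ meets the rest of $C$. Every connected component of $B$ contains such a point, and therefore the family is admissible. Since $[\M]^\vir$ has dimension $b+n$, lemma \ref{quasi_smooth} gives the first two claims.

The rule $L\mapsto L(-x_i)$ identifies the stacks of roots for $a_i$ and $a_i+r$. The triangle $R\pi_*\L(-x_i)\to R\pi_*\L\to x_i^*\L$ then presents the space for $a_i+r$ as the derived zero locus of $x_i^*\sigma$ in the space for $a_i$. The isomorphism $e$ gives $r\,c_1(x_i^*\L)=(a_i+1)\psi_i+\ev_i^*c_1(T_X^{\log})$, and the last claim follows.
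\end{proof}

\subsection{Degeneration of the Target}

\begin{lemma}\label{locality}
For admissible families the class $\sfD_\ba$ has the following properties.
\begin{enumerate}
\item It equals $1$ if $n=0$ and $\delta$ is nowhere zero.
\item It is unchanged by normalising a family of nodes along which $\delta$ is nowhere zero.
\item It is multiplicative for disjoint unions of curves.
\end{enumerate}
\end{lemma}

\begin{proof}
Away from the markings, a triple $(L,e,\sigma)$ is a lift of $(\calR,\delta):\calC\to[\mathbb{A}^1/\mathbb{G}_m]$ through the $r$th power map of $[\mathbb{A}^1/\mathbb{G}_m]$. The power map is an isomorphism over the open point. Hence the lift exists uniquely where $\delta\neq0$, also over derived bases. On this locus $\sigma$ trivialises $L$, so faithfulness forces the nodes to be untwisted. This proves (1). It also shows, by Zariski descent, that $S^{1/r}$ depends only on the complement of the nodes in (2), which proves (2). For a disjoint union, $S^{1/r}$ is the derived fibre product over $S$ of the two corresponding stacks. So (3) follows from \ref{virtual_pullback}.
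\end{proof}

\begin{corollary}\label{degeneration}
Suppose that $X$ degenerates to $X_1\cup X_2$ with one node, and that $\bt$ extends over the total space. Then
\[
Z_X(\bt\,|\cdots)=\sum_{|\lambda|=d}Z_{X_1}(\bt|_{X_1}\,|\cdots,\lambda)\,Z_{X_2}(\bt|_{X_2}\,|\cdots,\lambda).
\]
If there are several nodes, there is one such sum for each node.
\end{corollary}

\begin{proof}
The class $\sfD_\ba$ is defined on the whole family of moduli spaces in \ref{li_degeneration}, and it commutes with the Gysin restrictions. By \ref{ram_section} and lemma \ref{locality}, its pull-back by a gluing map is the product of the classes for $X_1$ and $X_2$. Orthogonality of characters turns the sum weighted by $\fz(\mu)$ into the sum over $\lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_class}}

\begin{lemma}\label{euler_ratio}
Suppose that the family is admissible and that $R^1\pi_*\calR=0$. For $\alpha\in A_*(S^{[r]})$ the class
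\[
\Pi(v)=\frac{\sfe_{rv}(R\pi_*\calR)}{\sfe_v(R\pi_*\L)}\cap\alpha
\]
is a polynomial in $v$. If $\alpha=\epsilon^*\alpha'$, then $\epsilon_*\Pi(0)=\sfD_\ba\cap\alpha'$. The same holds equivariantly for a torus acting on the family.
\end{lemma}

\begin{proof}
In this case $\Tot R\pi_*\calR$ is a vector bundle $\calE$. Let $\mathrm{pr}$ be the projection of $\Tot R\pi_*\L$ to $S^{[r]}$. Let $\mathbb{G}_m$ act with weight $v$ on $\L$ and weight $rv$ on $\calE$. The finite map $\mathrm{pow}$ is equivariant, so
\[
\Pi'(v)=0_{\calE}^!\,\mathrm{pow}_*\,\mathrm{pr}^!\alpha
\]
lies in $A_*(S^{[r]})[v]$. Non-equivariantly, the sections $0$ and $\delta$ of $\calE$ have the same Gysin map. By functoriality, $\Pi'(0)$ is therefore the push-forward of the virtual pull-back of $\alpha$ to $S^{1/r}$. It remains to show that $\Pi'=\Pi$.

Both sides commute with proper push-forward. We may therefore replace $S^{[r]}$ by a quasi-projective scheme which is proper over it, and choose a resolution $R\pi_*\L=[\calE_0\to\calE_1]$ by vector bundles. After inverting $v$, the localisation theorem \cite{EG} shows that $\mathrm{pr}^!\alpha$ is pushed forward from a class $\alpha_0$ on the zero section. Now $\Tot R\pi_*\L$ is the derived zero locus of a section of $\calE_1$ on the total space of $\calE_0$. Pushing forward to $\calE_0$ and restricting to its zero section gives $\sfe_v(\calE_0)\alpha_0=\sfe_v(\calE_1)\alpha$. Hence $\Pi'=\sfe_{rv}(\calE)\alpha_0=\Pi$.

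For the equivariant statement, apply this to finite dimensional approximations of the Borel construction.
\end{proof}

If $X=\P^1$ and $K\leq2$, then $H^1(C,\calR)$ is dual to the space of sections of $f^*\O(K-2)$ which vanish at the relative markings. This space is zero, because each connected component of $C$ has positive degree. Theorem \ref{thm_class} follows.

\section{Localisation and the \texorpdfstring{$r$}{r}-ELSV Formula}\label{sec_loc}

\textbf{Section \ref*{sec_loc} Notation:} The target is the cap, with the action of \ref{gv_localisation}. For an integer $\mu>0$ write $\mu=r[\mu]+\langle\mu\rangle$ with $0\leq\langle\mu\rangle<r$, and put
\[
\overline{\mu}=r-1-\langle\mu\rangle,\qquad\theta_\mu=\frac{(\mu/u)^{[\mu]}}{[\mu]!}.
\]
Let $H_g(\ba\,|\,\mu_1,\dots,\mu_\ell)$ be the contribution of a connected simple locus to the equivariant integral of $\sfD_\ba$. It is a rational multiple of $u^{-m-n}$.

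\subsection{The Simple Fixed Loci}

For $n=0$ the following computation is due to Leigh \cite{Le2}.

\begin{lemma}\label{vertex}
If $2g-2+n+\ell>0$, then
\begin{equation}\label{spin_vertex}
H_g(\ba\,|\,\mu_1,\dots,\mu_\ell)=u^{2g-2}\int_{\Mbar^{1/r}_{g,(\ba,\overline{\mu})}}\sfe_{u/r}(-R\pi_*\L)\prod_{i=1}^\ell\frac{r\,\theta_{\mu_i}}{1-\mu_i\psi_i/u}.
\end{equation}
The three unstable contributions vanish unless $m$ is a non-negative integer, and then
\[
H_0(\,|\,\mu)=\frac{(\mu/u)^m}{\mu^2\,m!},\qquad
H_0(a\,|\,\mu)=\frac{(\mu/u)^m}{u\mu\,m!},
\]
\[
H_0(\,|\,\mu_1,\mu_2)=\frac{\theta_{\mu_1}\theta_{\mu_2}}{\mu_1+\mu_2}\cdot
\begin{cases}1&\text{if }r\mid\mu_1,\\ r/u&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
We apply lemma \ref{euler_ratio} on the fixed locus. There $\Pi(v)$ is a rational function of $u$ and $v$, so we can compute $\Pi(0)$ as a limit. For both $\calR$ and $L$ we use the exact sequence of restriction to $C_1\sqcup\dots\sqcup C_\ell$.

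On $C_i$ the bundles have degrees $\mu_i$ and $\mu_i/r$, and they have weight $0$ at the relative marking. So they have no $H^1$, and their sections have weights $ju/\mu_i$, for $0\leq j\leq\mu_i$ and $0\leq j\leq[\mu_i]$ respectively. Thus $C_i$ contributes
\[
\lim_{v\to0}\frac{\prod_{j=0}^{\mu_i}(ju/\mu_i+rv)}{\prod_{j=0}^{[\mu_i]}(ju/\mu_i+v)}=rN_{\mu_i}\theta_{\mu_i}.
\]
The kernel of restriction for $\calR$ is $\omega_{C_0}$, with weight $u$. It contributes $\sfe_u(\mathbb{E})/u$. A local generator of the kernel for $L$ vanishes at the $i$th node to order $1-\langle\mu_i\rangle/r$ in the coarse coordinate. So this kernel is an $r$th root of $\omega_{C_0}$ of type $(\ba,\overline{\mu})$, with weight $u/r$. It contributes $\sfe_{u/r}(-R\pi_*\L)$.

The $C_i$ are rational tails, so roots on $C$ correspond bijectively to these roots on $C_0$. Both stacks of roots are flat of degree $r^{2g-1}$. Hence the flat pull-back of the fundamental class pushes forward to the fundamental class of the spin moduli space. Multiplying by \eqref{gw_vertex} and using Mumford's relation $\sfe_u(\mathbb{E})\sfe_u(\mathbb{E}^\vee)=u^{2g}$ gives \eqref{spin_vertex}.

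In the unstable cases with $m\in\mathbb{Z}$, the degree of $\epsilon$ is $1/r$. If $\ell=1$, then $\calR$ has degree $\mu-1$ and $L$ has degree $m$. The limit of the ratio is $r(N_\mu/u)(\mu/u)^m/m!$ for $m\geq0$, and it is zero for $m<0$. If $\ell=2$ we have the factors for $C_1$ and $C_2$ found above. The node contributes $1/u$ for $\calR$, and it contributes $u/r$ for $L$ when it is untwisted. Now multiply by \eqref{gw_unstable}.
\end{proof}

When $\ell=0$ and $n>0$, we \emph{define} $H_g(\ba\,|\,)$ by \eqref{spin_vertex} in the stable range, and as zero otherwise. Put
\[
\calH=\sum_{g\geq0}\ \sum_{n+\ell>0}\ \sum_{\ba,\mu}\frac{H_g(\ba\,|\,\mu_1,\dots,\mu_\ell)}{n!\,\ell!}\prod t_{a_i}\prod q_{\mu_j},\qquad
\calV=e^{\calH}=\sum_\lambda\calV_\lambda(t)\,\sfs_\lambda .
\]
The coefficients lie in $\Q((u^{-1}))$. By lemma \ref{locality}, the total contribution of the simple loci in the basis $\lambda$ is $\calV_\lambda/\calV_\emptyset$. The terms with $\ell=0$ cancel in this ratio.

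\subsection{From Relative Points to Markings}

Following \cite{SSZ}, we introduce
\[
\xi=ye^{-y^r/u},\qquad\nabla=\xi\frac{d}{d\xi}=\frac{y}{1-ry^r/u}\frac{d}{dy},\qquad\sff_0=y-\frac{r\,y^{r+1}}{(r+1)u}.
\]
Grade $\Q[u^{\pm1},y^{\pm1},(u-ry^r)^{-1}]$ by $\deg y=1$ and $\deg u=r$. Let $\calA$ be the ring of formal sums of homogeneous elements whose degrees are bounded above. We can expand each homogeneous element at $y=\infty$, and also at $y=0$ in powers of $\xi$. This defines $\oint\sff\,dy$ and the coefficients $[\xi^\mu]\sff$ in $\Q((u^{-1}))$, for every $\sff\in\calA$. A change of variable gives
\begin{equation}\label{lagrange}
[\xi^\mu]\nabla\sff=\mu\,[\xi^\mu]\sff,\qquad[\xi^\mu](\sff\,\nabla y)=\operatorname{Res}_{y=0}\xi^{-\mu}\sff\,dy .
\end{equation}
We say that $\sff$ \emph{represents} the sequence $([\xi^\mu]\sff)_{\mu\geq1}$.

\begin{lemma}\label{uniqueness}
Two elements of $\calA$ which represent the same sequence differ by an element of $\Q((u^{-1}))$.
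\end{lemma}

\begin{proof}
Each homogeneous part of the difference is both a rational function of $y$ and a polynomial in $\xi^{-1}$. Since $\xi$ is transcendental over $\Q(u,y)$, it is constant in $y$.
\end{proof}

\begin{lemma}\label{legs}
The sequence $\partial\calH/\partial q_\mu$ is represented by a series $\sff\in\calA[[t,q]]$ such that:
\begin{enumerate}
\item $u\,\partial\calH/\partial t_a=-\oint y^a\,\sff\,dy$ for all $a\geq0$;
\item the expansion of $\sff|_{t=0}-\sff_0$ at $y=\infty$ has no positive powers of $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $c\geq0$ let $\varphi_c=y^{c-1}\nabla y$. By \eqref{lagrange}, $[\xi^\mu]\varphi_c$ equals $(\mu/u)^j/j!$ if $\mu=c+rj$ with $j\geq0$, and it is zero otherwise.

First consider the stable terms, with a distinguished part $\mu$ such that $\langle\mu\rangle=c$. In \eqref{spin_vertex} only the factor $r\theta_\mu/(1-\mu\psi/u)$ depends on $\mu$. It is represented by $\Omega_c=r\sum_k(\psi\nabla/u)^k\varphi_c$. The resulting term of genus $g$ is homogeneous, of degree a constant minus $2g$, so the sum over $g$ lies in $\calA$. We have $\Omega_c=O(y^{c-r})$ and
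\[
(u-ry^r-\psi\,y\partial_y)\,\Omega_c=ru\,y^c.
\]
Solving this recursively at $y=\infty$ gives
\[
\Omega_c=-u\sum_{j\geq0}y^{-(\overline{\mu}+rj)-1}\prod_{i=0}^{j-1}\frac{(\overline{\mu}+ri+1)\psi+u}{r}.
\]
On the other hand, raising the type of a marking $x$ from $a$ to $a+r$ replaces $\L$ by $\L(-x)$. This multiplies $\sfe_{u/r}(-R\pi_*\L)$ by $((a+1)\psi+u)/r$. So the coefficient of $y^{-a-1}$ is $-u$ times the term of $\calH$ in which the part $\mu$ is replaced by a marking of type $a$. This accounts for all the stable terms on both sides of (1).

For the unstable terms we use lemma \ref{vertex}. Since $\nabla^2\sff_0=\varphi_1$ and $\nabla\phi_a=\varphi_{a+1}$, the sequences $H_0(\,|\,\mu)$ and $H_0(a\,|\,\mu)$ are represented by $\sff_0$ and $\phi_a/u$. These are polynomials, so they do not contribute to the right side of (1). The second does not occur at $t=0$. Finally,
\[
(\nabla_1+\nabla_2)\log\frac{y_1-y_2}{\xi_1-\xi_2}=\varphi_0(y_1)\varphi_0(y_2)-1+\frac ru\sum_{c=1}^{r-1}\varphi_c(y_1)\varphi_{r-c}(y_2),
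\]
so $H_0(\,|\,\mu,\mu')$ is the coefficient of $\xi_1^\mu\xi_2^{\mu'}$ in the logarithm. Its coefficient of $\xi_2^{\mu'}$ is $\xi_1^{-\mu'}/\mu'+[\xi_2^{\mu'}]\log(1-y_2/y_1)$. For fixed $\mu'$, the sequence $H_0(\,|\,\mu,\mu')$ is therefore represented by the finite sum
\[
-\sum_{a\geq0}y^{-a-1}[\xi^{\mu'}]\phi_a=-u\sum_{a\geq0}y^{-a-1}H_0(a\,|\,\mu').
\]
This gives the remaining terms of (1). Property (2) can be read off from the expressions above.
\end{proof}

\subsection{Adding a Ribbon}

We now represent the derivatives of a sum over partitions directly. The first step is the argument behind Frobenius' formula for the character of a cycle (see \cite[\S3]{IO}). The summation over $\mu$ follows the method of \cite{BDKS}.

Treat $\mu$ as a variable. For $k\in\mathbb{Z}$ put $\Delta_k=(y+\frac\mu2)^k-(y-\frac\mu2)^k$, and let
\[
\beta=\sum_{k\geq2}\frac{B_{k+1}(\frac{1+\mu}2)-B_{k+1}(\frac{1-\mu}2)}{k(k+1)\,y^k}.
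\]
This series is odd in $\mu$, with linear term $\mu\sum_{k\geq1}c_ky^{-k-1}$. When $\mu$ is a positive integer, we have $\prod_{j=1}^\mu(y+j-\frac{\mu+1}2)^{-1}=y^{-\mu}e^\beta$.

Fix $\Theta=\frac{p_{r+1}}{r+1}+\Theta'\in\Lambda$ with $\deg\Theta'\leq r$. For $\Phi\in\Lambda[u^{\pm1}]$ define $A=\sum_jA_j\mu^j$ by
\begin{equation}\label{def_A}
A=\exp\Big(\beta-\sum_{k\geq1}\frac{p_k}{k}\Delta_{-k}+\frac{\Theta(p+\Delta)-\Theta(p)-\mu y^r}{u}\Big)\,\Phi(p+\Delta).
\end{equation}
Here $p+\Delta=(p_k+\Delta_k)_{k\geq1}$, and everything is expanded at $y=\infty$. Note that $A_0=\Phi$ and that $A_1$ has no term $y^{-1}$. After evaluation at a partition, every term in the exponent has negative degree in $\calA$. So each homogeneous part of $A$ is a polynomial in $\mu$, $y^{\pm1}$ and $u^{\pm1}$.

\begin{lemma}\label{ribbon}
The coefficient of $\sfs_\lambda$ in $\frac{\partial}{\partial q_\mu}\sum_{\lambda^+}w_{\lambda^+}e^{\Theta(\lambda^+)/u}\Phi(\lambda^+)\sfs_{\lambda^+}$ is represented by
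\begin{equation}\label{algebraic_rep}
w_\lambda e^{\Theta(\lambda)/u}\Big(A_0\,\sff_0+\int A_1\,dy+\sum_{j\geq2}\nabla^{j-2}(A_j\nabla y)\Big),
\end{equation}
where the $A_j$ are evaluated at $\lambda$.
\end{lemma}

\begin{proof}
Write $\Phi'=e^{\Theta/u}\Phi$ and work order by order in $u^{-1}$. Take $N\geq l(\lambda)+\mu$, and put $h_i=\lambda_i-i+\frac12$ for $i\leq N$. Then
\[
w_\lambda=\prod_{i<j}(h_i-h_j)\Big/\prod_i(h_i+N-\tfrac12)!\,.
\]
By the Murnaghan--Nakayama rule, $\mu$ times the required coefficient is the sum over $i$ of the values of $w\Phi'$ with $h_i$ replaced by $h_i+\mu$. The antisymmetry of $w$ supplies the signs. So the coefficient is the sum of the residues at $y=h_1,\dots,h_N$ of
\[
\frac{w_\lambda}{\mu^2}\,\prod_{j=1}^N\frac{y+\mu-h_j}{y-h_j}\cdot\frac{\Phi'\big(p_k(\lambda)+(y+\mu)^k-y^k\big)}{\prod_{j=1}^\mu(y+N+j-\frac12)}.
\]
There are no other poles, since the last denominator cancels against the numerators with $j>N-\mu$. We can therefore replace the sum of residues by $\oint$. Let
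\[
\Gamma(y)=\prod_{j}\frac{y-h_j}{y+j-\frac12}=\exp\Big(-\sum_k\frac{p_k(\lambda)}{k\,y^k}\Big).
\]
The two products combine to $\Gamma(y+\mu)/\big(\Gamma(y)\prod_{j=1}^\mu(y+j-\frac12)\big)$. After the shift $y\mapsto y-\frac\mu2$, the coefficient becomes $w_\lambda e^{\Theta(\lambda)/u}\mu^{-2}$ times the coefficient of $y^{-1}$ in $\xi^{-\mu}A$. On each homogeneous part this is a residue at $y=0$. The lemma now follows from \eqref{lagrange}.
\end{proof}

\subsection{Maps without Markings}

\begin{lemma}\label{exponential}
There is an element $\Theta=\frac{p_{r+1}}{r+1}+\Theta'$ of $\Lambda$, with $\deg\Theta'\leq r$ and $\Theta'(\emptyset)=0$, such that $\calV_\lambda(0)=w_\lambda e^{\Theta(\lambda)/u}$.
\end{lemma}

\begin{proof}
Take $n=0$ and let $\kappa=\frac1r\pi_*(c_1(\calR)f^*\pt)$. Let $I_m(\lambda)$ be the integral of $\kappa^m\sfD$ over the virtual class of the cap with $b=rm$, written in the basis $\lambda$. We compute it in two ways.

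We first localise, in the manner of \cite{FP,Le2}. Lift $\pt$ to the class $[0]$. On a fixed locus, rubber components contribute nothing to $r\kappa$. Each $C_0$ contributes $(2g-2+\ell)u$ and each $C_i$ contributes $\mu_iu$, and the unstable cases give the same total. So $\kappa$ restricts to $b_0u/r$, where $b_0\geq0$ is the degree of $\calR$ on the simple part. By lemma \ref{locality} the locus contributes only if $r$ divides $b_0$. If there is a rubber part, then stability gives $b_0<b$. Hence the lift $\prod_{j=0}^{m-1}(\kappa-ju)$ of $\kappa^m$ kills all but the simple loci, where it equals $m!\,u^m$. Thus
\[
\calV_\lambda(0)=\sum_{m\geq0}\frac{I_m(\lambda)}{m!\,u^m}.
\]

Next, bubble off $m$ caps from the target, and let each of the $m$ point classes specialise to a different cap. Under gluing, each factor $\kappa$ becomes the class $\kappa$ of its cap, so the proof of corollary \ref{degeneration} applies. The central $\P^1$ has $m+1$ relative points and no insertions, so it has $b=0$. There $\delta$ is nowhere zero, and its invariants count the covers branched only over the relative points. By Burnside's formula they are diagonal in the basis $\lambda$, with entries $w_\lambda^{1-m}$. Hence $I_m=w_\lambda^{1-m}I_1^m$, which gives the formula for $\calV_\lambda(0)$ with $\Theta(\lambda)=I_1(\lambda)/w_\lambda$.

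Finally, at $t=0$ the terms of $\calH$ with $m\leq 1$ are $q_1+u^{-1}h(q)$. The monomials of $h$ satisfy $2g-2+\ell+|\mu|=r$. By lemma \ref{vertex}, $h$ is $q_{r+1}/(r+1)$ plus finitely many monomials with $0<|\mu|\leq r$. Since $\sum w_\lambda\Theta(\lambda)\sfs_\lambda=e^{q_1}h$, the claims about $\Theta$ follow from \ref{kerov_olshanski}.
\end{proof}

\begin{theorem}[The $r$-ELSV formula]\label{thm_elsv}
We have $\Theta'=0$. That is,
\[
\calV|_{t=0}=\sum_\lambda w_\lambda\exp\Big(\frac{p_{r+1}(\lambda)}{(r+1)u}\Big)\sfs_\lambda .
\]
\end{theorem}

The right side is the generating series of Hurwitz numbers with completed $(r+1)$-cycles. By \eqref{spin_vertex}, the specialisation $u=r$ of each term is Zvonkine's formula.

\begin{proof}
Fix $\lambda$ and take $\Phi=1$. By lemma \ref{legs}, the sequence $\partial\calV/\partial q_\mu$ is represented by $\sff\,\calV$. We compare this with lemma \ref{ribbon}, using lemma \ref{uniqueness} and lemma \ref{legs}(2). It follows that
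\begin{equation}\label{bounded}
\int A_1\,dy+\sum_{j\geq2}\nabla^{j-2}(A_j\nabla y)
\end{equation}
has no positive powers of $y$ at $y=\infty$.

Give the monomial $\mu^jy^i$ weight $i-rj$. A monomial of $A$ with $j\geq1$ and weight $w$ contributes $O(y^{w+r+1})$ to \eqref{bounded}. Put
\[
U(y)=\sum_k k\,y^{k-1}\frac{\partial\Theta'}{\partial p_k}(\lambda).
\]
This is a polynomial of degree less than $r$. The exponent in \eqref{def_A} consists of $\mu U/u$, of monomials with $j\geq1$ and $i\leq-2$, and of monomials with $j\geq2$ and $i\leq r-2$. The last two kinds have weight at most $-r-2$, and $\mu U$ has negative weight. So every product involving one of the last two kinds contributes $O(y^{-1})$.

Suppose that $U\neq0$ has degree $k$. Then $\int U\,dy$ has degree exactly $k+1$. For $j\geq2$, the power $(\mu U)^j$ contributes in degrees at most $j(k-r)+r+1<k+1$. So $y^{k+1}$ occurs in \eqref{bounded}, which is a contradiction. Hence $U=0$ for every $\lambda$. It follows that $\Theta'$ is constant, and so it is zero.
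\end{proof}

\section{Descendants of the Cap}\label{sec_cap}

\textbf{Section \ref*{sec_cap} Notation:} We keep the notation of section \ref{sec_loc}, now with $\Theta=p_{r+1}/(r+1)$. We also put $x(y)=y^r-u\log y$, so that
\[
\partial_x=\frac{y}{ry^r-u}\,\partial_y=-\frac1u\nabla .
\]

\subsection{Markings as Operators}

\begin{definition}
For $a\geq0$ and $\Phi\in\Lambda[u^{\pm1}]$, with $A$ given by \eqref{def_A}, define
\[
\sfV_a\Phi=\sum_{j\geq1}u^{j-1}\oint(\partial_x^{j-1}\phi_a)\,A_j\,dy .
\]
\end{definition}

\begin{lemma}\label{triangular}
This sum is finite and $\sfV_a$ preserves $\Lambda[u]$. The elements $\sfV_{a_1}\cdots\sfV_{a_n}1$ span $\Lambda[u]$ over $\Q[u]$.
\end{lemma}

\begin{proof}
Give $y$, $\mu$, $p_k$ and $u$ the weights $1$, $-r$, $k$ and $0$. Since $\partial_x^{j-1}\phi_a=O(y^{a+1-r(j-1)})$, a monomial of $A$ of weight $w$ contributes only if its degree in the $p_k$ is at most $w+r+a+2$. Monomials containing $\mu^j$ have weight at most $\deg\Phi-j$, so the sum is finite. In the exponent of \eqref{def_A}, the factor $u^{-1}$ multiplies only terms divisible by $\mu^3$. So $\sfV_a$ preserves $\Lambda[u]$.

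All monomials of $A-\Phi$ have weight at most $\deg\Phi-r-1$. Equality occurs only in $\mu\sum_k(p_ky^{-k-1}+ky^{k-1}\partial_{p_k})\Phi$. Therefore $\sfV_a\Phi$ is $\frac{p_{a+1}}{a+1}\Phi$ plus terms of lower degree. The last claim follows by induction on the degree.
\end{proof}

\begin{theorem}\label{operator_formula}
There is a series $\tau\in\Lambda[u^{\pm1}][[t]]$ with $\tau|_{t=0}=1$ and $u\,\partial\tau/\partial t_a=\sfV_a\tau$ for all $a$, whose values $\tau_\lambda$ at partitions satisfy
\[
\calV_\lambda(t)=w_\lambda e^{\Theta(\lambda)/u}\,\tau_\lambda(t).
\]
\end{theorem}

\begin{proof}
We use induction on the order in $t$, starting from theorem \ref{thm_elsv}. Suppose that the coefficient of some monomial in $t$ in $\calV$ is $\sum w_\lambda e^{\Theta(\lambda)/u}\Phi(\lambda)\sfs_\lambda$, with $\Phi\in\Lambda[u^{\pm1}]$. By lemma \ref{legs}, $\partial\calV/\partial q_\mu$ is represented by $\sff\,\calV$, and $u\,\partial\calV/\partial t_a=-\oint y^a\sff\,\calV\,dy$. By lemma \ref{uniqueness}, we can compute the coefficient of our monomial in this integral from \eqref{algebraic_rep} instead. The polynomial $A_0\sff_0$ contributes zero. Integration by parts gives
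\[
-\oint y^a\Big(\int A_1dy\Big)dy=\oint\phi_aA_1\,dy
\]
and, for $j\geq2$,
\[
-\oint y^a\,\nabla^{j-2}(A_j\nabla y)\,dy=\oint\big((-\nabla)^{j-1}\phi_a\big)A_j\,dy .
\]
So the coefficient is $\sum w_\lambda e^{\Theta(\lambda)/u}(\sfV_a\Phi)(\lambda)\sfs_\lambda$. An element of $\Lambda$ is determined by its values, so this defines $\tau$ and proves the differential equations.
\end{proof}

\subsection{The Limit \texorpdfstring{$u\to0$}{u to 0}}

\begin{re}\label{existence}
We first check definition \ref{def_series}. Changing $Q$ by a term $Q'$ of order $N$ in $t$ changes the inverse series, at that order, by $-Q'(\zeta)/(r\zeta^{r-1})$. This adjusts precisely the powers $\zeta^j$ with $j>-r$. Hence \eqref{hodograph} determines $Q$ order by order. Similarly, changes $P'$ and $z'$ of order $N$ change $P(z)$ by $P'(y)+ry^{r-1}z'(y)$. Every polynomial has a unique expression of this form with $\deg P'<r$ and $z'(0)=0$. So $P$ and $z$ are also determined.

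Each of $y$, $z$ and $\zeta$ is a coordinate on $\Q((y^{-1}))[[t]]$. We have $\Q[y][[t]]=\Q[z][[t]]$. Since $\zeta=P(z)^{1/r}$, we also have $O(\zeta^k)=O(z^k)$ for all $k$.
\end{re}

Now put $\tp_k=u(p_k+c_k)$ and write $\tau=\exp(\calF/u^2)$, with $\calF\in\Q[u^{\pm1},\tp\,][[t]]$. Let $\calF_k=\partial\calF/\partial\tp_k$, and define
\[
J=J_-+J_+,\qquad J_-=\sum_{k\geq1}\tp_k\,y^{-k-1},\qquad J_+=\sum_{k\geq1}k\,y^{k-1}\calF_k .
\]

\begin{lemma}\label{hamilton_jacobi}
The series $\calF$ lies in $\Q[u,\tp\,][[t]]$, and
\[
\frac{\partial\calF}{\partial t_a}\equiv\sum_{j\geq1}\oint(\partial_x^{j-1}\phi_a)\frac{J^j}{j!}\,dy\pmod{u^2}.
\]
\end{lemma}

\begin{proof}
Substitute $\mu=u\widetilde\mu$. Then the equation of theorem \ref{operator_formula} reads
\[
\frac{\partial\calF}{\partial t_a}=\sum_{j\geq1}\oint(\partial_x^{j-1}\phi_a)\,[\widetilde\mu^{\,j}]e^{\Xi}\,dy,
\]
where
\[
\Xi=\beta-\sum_k\Big(\frac{\tp_k}u-c_k\Big)\frac{\Delta_{-k}}k+\frac1u\Big(\frac{\Delta_{r+1}}{r+1}-\mu y^r\Big)+\frac{\calF(\tp+u\Delta)-\calF(\tp\,)}{u^2}.
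\]
We have $\Delta_k\equiv u\widetilde\mu\,ky^{k-1}$ and $\beta\equiv u\widetilde\mu\sum c_ky^{-k-1}$ modulo $u^3$. Suppose that $\calF$ is polynomial in $u$ up to some order in $t$. Then so is $\Xi$, and $\Xi\equiv\widetilde\mu J$ modulo $u^2$. Both claims follow by induction, starting from $\calF|_{t=0}=0$.
\end{proof}

We solve this equation by the method of characteristics. Work modulo $u^2$, and let $\widehat\zeta=\sum_{j\geq0}\frac{J^j}{j!}\partial_x^jy$. By Taylor's formula this is the solution of $x(\widehat\zeta)=x(y)+J$, that is, of
\begin{equation}\label{zeta_hat}
\widehat\zeta^{\,r}-u\log(\widehat\zeta/y)=y^r+J .
\end{equation}

\begin{lemma}\label{characteristics}
Modulo $u^2$, the inverse of the change of variable $\widehat\zeta(y)$ has the form
\[
y=\widehat\zeta-\sum_a\frac{t_a\,\widehat\zeta^{\,a+1}}{r\widehat\zeta^{\,r}-u}+O(\widehat\zeta^{\,-r-1}).
\]
\end{lemma}

\begin{proof}
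Put $\phi=\sum t_a\phi_a$, and replace $t$ by $\vartheta t$ in $\calF$, where $\vartheta$ is a parameter. Differentiating the equation of lemma \ref{hamilton_jacobi} with respect to $\tp_k$ gives
\[
\frac{\partial\calF_k}{\partial\vartheta}=\oint\phi(\widehat\zeta)\Big(y^{-k-1}+\sum_l l\,y^{l-1}\frac{\partial\calF_k}{\partial\tp_l}\Big)dy .
\]
Let $\tp$ depend on $\vartheta$ according to $d\tp_l/d\vartheta=-\oint l\,y^{l-1}\phi(\widehat\zeta)\,dy$, with arbitrary values at $\vartheta=1$. This system can be solved order by order in $t$, with coefficients polynomial in $\vartheta$. Along the solution the sum over $l$ cancels, leaving $d\calF_k/d\vartheta=\oint y^{-k-1}\phi(\widehat\zeta)\,dy$.

Together these equations say that $dJ/d\vartheta=\partial_y\phi(\widehat\zeta)$. By \eqref{zeta_hat} this is the same as $x'(\widehat\zeta)\,d\widehat\zeta/d\vartheta=\phi'(\widehat\zeta)\,\partial_y\widehat\zeta$. So the inverse series satisfies $dy/d\vartheta=-\phi'(\widehat\zeta)/x'(\widehat\zeta)$ at fixed $\widehat\zeta$. At $\vartheta=0$ we have $J=O(y^{-2})$, and hence $y=\widehat\zeta+O(\widehat\zeta^{\,-r-1})$. Integrating from $\vartheta=0$ to $\vartheta=1$ proves the lemma.
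\end{proof}

The $G_{kl}$ are Grunsky coefficients. Their appearance below as second derivatives is familiar from dispersionless hierarchies (see \cite{Te}).

\begin{corollary}\label{asymptotics}
Modulo $u\,\Q[u][[t]]$, we have
\[
\log\frac{\tau_\lambda(t)}{\tau_\emptyset(t)}\equiv\frac{W_\lambda(t)}{u}+F_\lambda(t).
\]
\end{corollary}

\begin{proof}
We compute $J_+$ to first order in $(u,\tp\,)$. At $u=\tp=0$, lemma \ref{characteristics} reduces to \eqref{hodograph}. By \ref{existence} we then have $\widehat\zeta=\zeta$ and $J_+=Q-y^r$.

Let $\dot J_+$ and $\dot\zeta$ be the first order terms of $J_+$ and $\widehat\zeta$ at fixed $y$. Let $\dot y$ be the first order term of the inverse series, so that $\dot\zeta\,dy=-\dot y\,d\zeta$. Equation \eqref{zeta_hat}, lemma \ref{characteristics} and \eqref{hodograph} give
\[
r\zeta^{r-1}\dot\zeta=u\log(\zeta/y)+J_-+\dot J_+,\qquad
\dot y=-\frac{u(\zeta-y)}{r\zeta^r}+O(\zeta^{-r-1}).
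\]
Eliminating $\dot\zeta$ and $\dot y$, we obtain
\[
\dot J_+\,dy=d\Big(\sum_k\frac{\tp_k}{k\,y^k}+u\big(\zeta-y-y\log(\zeta/y)\big)\Big)+O(\zeta^{-2})\,d\zeta .
\]
By \ref{existence}, the left side is polynomial in $z$ and the error term is $O(z^{-2})\,dz$. Hence $\dot J_+$ is the derivative of $\sum_k\frac{\tp_k}k[y^{-k}]_++u\Psi$.

To find $[y^{-k}]_+$, write $z_i=z(y_i)$ and consider
\[
\sum_{k\geq1}\frac{y_2^k}{k\,y_1^k}=\log\frac{z_1-z_2}{y_1-y_2}-\log\frac{z_1}{y_1}-\log\Big(1-\frac{z_2}{z_1}\Big).
\]
The first two terms on the right are polynomial in $z_1$, and the third contains only negative powers of $z_1$. So $\frac1k[y^{-k}]_+=\sum_lG_{kl}y^l$ for $k\geq1$.

Write $\int(Q-y^r)\,dy=\sum Q_ky^k$ and $\Psi=\sum\Psi_ky^k$. Since $J_+$ is the derivative of $\sum\calF_ky^k$, we have shown that
\[
\calF-\calF|_{\tp=0}=\sum_{k\geq1}(Q_k+u\Psi_k)\,\tp_k+\frac12\sum_{k,l\geq1}G_{kl}\,\tp_k\tp_l
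\]
up to terms of degree at least $3$ in $(u,\tp\,)$. Now substitute $\tp_k=u(p_k(\lambda)+c_k)$, subtract the value at $\lambda=\emptyset$, and divide by $u^2$.
\end{proof}

\subsection{Removing the Rubber}

Let $s=(s_0,s_1,\dots)$ be formal variables, and write $s\cdot\partial W_\lambda=\sum_a s_a\,\partial W_\lambda/\partial t_a$.

\begin{theorem}\label{cap}
Theorem \ref{thm_main} holds for the cap. That is,
\[
Z_{\P^1}(t+s\pt\,|\,\lambda)=w_\lambda\exp\big(F_\lambda(t)+s\cdot\partial W_\lambda(t)\big).
\]
\end{theorem}

\begin{proof}
Fix $d$. Let $\mathsf{Z}$ be the vector of equivariant invariants with insertions $t_a+s_a[0]$, indexed by the partitions $\lambda$ of $d$. Its entries lie in $\Q[u][[t,s]]$, and we want its value at $u=0$. The insertions restrict to $t_a+us_a$ at $0$ and to $t_a$ at $\infty$. The torus acts trivially on the rubber families, including on $\calR$ and $\delta$. So \ref{gv_localisation} and lemma \ref{locality} give
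\[
\mathsf{Z}=\mathsf{S}\cdot\big(\calV_\lambda(t+us)/\calV_\emptyset(t+us)\big)_\lambda ,
\]
where $\mathsf{S}$ is the identity plus a matrix of rubber integrals, with entries in $u^{-1}\Q[[u^{-1},t]]$.

Multiply $\mathsf{S}$ on the right by the diagonal matrix $\exp\big((\Theta(\lambda)+W_\lambda(t))/u\big)$. The product $\mathsf{M}$ is again the identity plus a matrix with entries in $u^{-1}\Q[[u^{-1},t]]$. By theorem \ref{operator_formula} we have $\mathsf{Z}=\mathsf{M}\mathsf{N}$, where
\[
\mathsf{N}_\lambda=w_\lambda\,e^{-W_\lambda(t)/u}\,\frac{\tau_\lambda(t+us)}{\tau_\emptyset(t+us)}.
\]
By corollary \ref{asymptotics}, $\mathsf{N}_\lambda$ lies in $\Q[u][[t,s]]$, and its value at $u=0$ is the expression in the theorem. It remains to show that $\mathsf{M}=1$.

Suppose not, and let $\mathsf{M}'$ be a non-zero coefficient of $\mathsf{M}-1$ of lowest order in $t$. Since $(\mathsf{M}-1)\mathsf{N}=\mathsf{Z}-\mathsf{N}$ is polynomial in $u$, so is $\mathsf{M}'\mathsf{N}|_{t=0}$. Multiply by $\tau_\emptyset(us)\in\Q[u][[s]]$ and take coefficients in $s$. We find that $\mathsf{M}'$ sends the vector $(w_\lambda\Phi(\lambda))_\lambda$ to a polynomial vector whenever $\Phi=\sfV_{a_1}\cdots\sfV_{a_n}1$. By lemma \ref{triangular} the same is true for every $\Phi\in\Lambda$. As $\Lambda$ separates partitions, the entries of $\mathsf{M}'$ are polynomials in $u$. They also lie in $u^{-1}\Q[[u^{-1}]]$. So $\mathsf{M}'=0$, which is a contradiction.
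\end{proof}

\section{Arbitrary Target Curves}\label{sec_all}

\subsection{Adding and Removing Relative Points}

\begin{lemma}\label{independence}
For $|\lambda|=d$, let $Y_\lambda$ have degree at most one in $s$, with coefficients which are formal series in the coordinates of $\bt$. If $\sum_\lambda Y_\lambda\exp(s\cdot\partial W_\lambda(t))=0$, then every $Y_\lambda$ is zero.
\end{lemma}

\begin{proof}
Otherwise, take the coefficient of a monomial in $\bt$ of lowest order among those occurring in the $Y_\lambda$. Since $s\cdot\partial W_\lambda(0)=\sum s_a\,p_{a+1}(\lambda)/(a+1)$, we obtain a non-trivial relation between exponentials of distinct linear forms in $s$. After setting all but finitely many suitable $s_a$ to zero, it remains such a relation, with polynomial coefficients. No such relation exists.
\end{proof}

\begin{lemma}\label{capping}
For a given curve $X$, theorem \ref{thm_main} holds with $K$ relative points if and only if it holds with $K+1$ relative points.
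\end{lemma}

\begin{proof}
Degenerate $X$ to the union of $X$ and a cap attached at $o_{K+1}$. Pull $\bt$ back from $X$, and let an additional class $s\pt$ specialise to the cap. Corollary \ref{degeneration} and theorem \ref{cap} give
\[
Z_X(\bt+s\pt\,|\,\lambda^1,\dots,\lambda^K)=\sum_\lambda Z_X(\bt\,|\,\lambda^1,\dots,\lambda^K,\lambda)\,w_\lambda\,e^{F_\lambda(t)+s\cdot\partial W_\lambda(t)} .
\]
The expressions \eqref{diagonal_form} satisfy the same identity, because
\[
\int_XW_\lambda(\bt+s\pt)=\int_XW_\lambda(\bt)+s\cdot\partial W_\lambda(t).
\]
The identity determines the series with $K$ points from those with $K+1$ points. By lemma \ref{independence} it also determines the latter from the former.
\end{proof}

In particular, theorem \ref{thm_main} holds for $\P^1$ with any number of relative points.

\subsection{The Elliptic Curve}

\begin{lemma}\label{elliptic}
Theorem \ref{thm_main} holds for an elliptic curve $E$ with $K=0$.
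\end{lemma}

\begin{proof}
Choose a basis $\alpha_1,\alpha_2$ of $H^1(E)$ with $\alpha_1\alpha_2=\pt$, and write
\[
\bt_a=t_a+t'_a\alpha_1+t''_a\alpha_2+s_a\pt .
\]
The identity in the proof of lemma \ref{capping} describes the dependence on $s$. It shows that
\[
Z_E(\bt)=\sum_\lambda Y_\lambda(t,t',t'')\exp\int_EW_\lambda(\bt)
\]
for some series $Y_\lambda$ which do not involve $s$. We must show that $Y_\lambda=1$.

Degenerate $E$ to two copies of $\P^1$ meeting at two points. The even classes extend over this family. Corollary \ref{degeneration} and the theorem for $\P^1$ give $Z_E=\sum_\lambda\exp(s\cdot\partial W_\lambda)$ when $t'=t''=0$. Hence $Y_\lambda(t,0,0)=1$ by lemma \ref{independence}.

For the odd variables we use translations, as in the elliptic vanishing relations of \cite{OP3}. For $n\geq1$, translation gives an isomorphism $\M\cong E\times\ev_1^{-1}(0)$. Since $T_E$ has an invariant trivialisation, both $[\M]^\vir$ and the family $(C,x_i,\calR,\delta)$ are pulled back from the second factor. Therefore the class $\ev_*(\sfD_\ba\cap[\M]^\vir)$ on $E^n$ is pulled back from the quotient $E^n/E$ by the diagonal action.

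Let $\iota$ be the derivation of $H^*(E)$ with $\iota\alpha_1=1$ and $\iota\alpha_2=0$. Its extension to $H^*(E^n)$ is contraction with a diagonal vector field. This kills all classes pulled back from $E^n/E$, and every class in its image has integral zero. So $Z_E(\bt)$ is invariant under $\bt\mapsto\bt+\varepsilon\,\iota\bt$, where $\varepsilon$ is an odd parameter. Each $\int_EW_\lambda(\bt)$ is also invariant, because $1+\varepsilon\iota$ is a ring automorphism which preserves $\int_E$. As $\iota\pt=\alpha_2$, we obtain
\[
\sum_\lambda\sum_a\Big(s_a\frac{\partial Y_\lambda}{\partial t''_a}-t'_a\frac{\partial Y_\lambda}{\partial t_a}\Big)\exp\int_EW_\lambda(\bt)=0 .
\]
By lemma \ref{independence} the inner sum vanishes for each $\lambda$. Its coefficient of $s_a$ shows that $Y_\lambda$ does not depend on $t''_a$. Exchanging the roles of $\alpha_1$ and $\alpha_2$, we see that it does not depend on $t'_a$ either. Hence $Y_\lambda=1$.
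\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}

By theorem \ref{cap} and lemmas \ref{capping} and \ref{elliptic}, the theorem holds for $g_X\leq1$ and every $K$. We proceed by induction on $g_X$. The invariants are unchanged by smooth deformations of $X$, because $\sfD_\ba$ commutes with Gysin maps. So we may degenerate $X$ to a curve $X_1$ of genus $g_X-1$ meeting an elliptic curve $X_2$ in one point.

This degeneration is of compact type. Hence every class in $H^*(X)$ extends over a neighbourhood of the special fibre, and corollary \ref{degeneration} applies to all insertions. The exponents $2-2g_X-K$ of the two pieces add up to that of $X$, and
\[
\int_XW_\lambda(\bt)=\int_{X_1}W_\lambda(\bt|_{X_1})+\int_{X_2}W_\lambda(\bt|_{X_2}).
\]
So formula \eqref{diagonal_form} for $X_1$ and $X_2$ implies it for $X$. \qed

\end{document}
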